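\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\lev}{\mathsf{level}}

\begin{document}

\title[Cutting necklaces in Bulgarian solitaire]
{Cutting necklaces to measure the orbits of Bulgarian solitaire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pham conjectured that the orbits of Bulgarian solitaire indexed by the powers
of a primitive necklace of length at least three have sizes in geometric
progression. She also conjectured that reversing the necklace and exchanging
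its colors preserves both the common ratio and the denominator of the limiting
level generating function. We prove these three conjectures, with an explicit
denominator, and give a formula for the level distribution of each of these
orbits. We disprove a fourth conjecture, that the ratio determines the
denominator.
\end{abstract}

\maketitle

\section{Introduction}

While investigating the transient states of Bulgarian solitaire, Pham
\cite{Pha22} found several regularities that have remained conjectural. They
are collected by Harris and Nguyen in \cite[Conjecture 1.1 and Section 6]{HN23}.
The game is the map $\beta$ on partitions that subtracts $1$ from every part and
adjoins a part equal to the former number of parts. Brandt \cite{Bra82} showed
that its periodic points are the partitions
\begin{equation}\label{eq:brandt}
(n-1+b_1,\ n-2+b_2,\ \dots,\ b_n),\qquad b_j\in\{0,1\},
\end{equation}
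on which $\beta$ acts by $b_1\cdots b_n\mapsto b_nb_1\cdots b_{n-1}$. Writing
$B$ for $1$ and $W$ for $0$, we may therefore index cycles by necklaces. The
\emph{orbit} $\cO_P$ of a necklace $P$ consists of all partitions that
eventually enter its cycle. The \emph{level} of a partition is the number of
moves this takes. Put
\[
D_P(x)=\sum_{\lambda\in\cO_P}x^{\lev(\lambda)},\qquad
H_P(x)=\lim_{k\to\infty}D_{P^k}(x),
\]
where $P^k$ is the concatenation of $k$ copies of $P$ and the limit is taken
coefficientwise. A necklace is \emph{primitive} if it is not a proper power. Its
\emph{dual} $P^*$ is obtained by reading it backwards and exchanging $B$ and $W$.

Eriksson and Jonsson \cite{EJ17} computed $H_W$. For primitive $P$ of length
$p\geq3$, Pham \cite{Pha22} proved that $H_P$ exists and is rational. The
conjectures for such necklaces are as follows.
\begin{enumerate}
\item[(C1)] $H_P$ and $H_{P^*}$ can be written over the same denominator, of
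degree $p$.
\item[(C2)] There is an integer $c_P$ with $|\cO_{P^k}|=c_P^{k-1}|\cO_P|$ for
all $k\geq1$.
\item[(C3)] $c_P=c_{P^*}$.
\item[(C4)] If $c_{P_1}=c_{P_2}$, then $H_{P_1}$ and $H_{P_2}$ have the same
denominator.
\end{enumerate}
Harris and Nguyen \cite{HN23} proved (C1) for the two families $BW^j$ and
$B(WB)^j$. Pham computed the orbit sizes for the powers of $BWW$ and $BBW$
\cite[Theorem 6.1]{Pha22}, which gives (C2) and (C3) in length three.

\medskip

To state our answer, extend the letters $b_j$ of $P$ periodically to $j\in\bZ$
and set $\mu_j=1+b_j-b_{j-1}$. Define
\begin{equation}\label{eq:Q}
Q_P(x)=\sum_{s}\ \prod_{j=1}^{p}\binom{s_{j-2}+s_{j-1}+s_j-1}{s_j}x^{s_j},
\end{equation}
where $s$ ranges over the $p$-periodic integer sequences with
$0\leq s_j\leq\mu_j$ and no two consecutive zeros.

\begin{theorem}\label{thm:main}
Let $P$ be a primitive necklace of length $p\geq3$.
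\begin{enumerate}
\item[(a)] The polynomial $Q_P$ has degree $p$ and equals $Q_{P^*}$. Both
$(1-Q_P)H_P$ and $(1-Q_P)H_{P^*}$ are polynomials.
\item[(b)] There is a positive integer $c_P$ such that
$|\cO_{P^k}|=c_P^{k-1}|\cO_P|$ for all $k\geq1$. Moreover, $c_P=c_{P^*}$.
\end{enumerate}
\end{theorem}

Thus (C1), (C2) and (C3) hold. These quantities also behave well when a necklace
is cut into pieces, and this decides the remaining conjecture. Call a word
\emph{closed} if it begins with $W$ and ends with $BB$.

\begin{corollary}\label{cor:product}
Suppose that $X_1,\dots,X_d$ are primitive closed words and that
$P=X_1\cdots X_d$ is primitive. Then
\[
Q_P=\prod_iQ_{X_i},\qquad c_P=\prod_ic_{X_i},\qquad
\frac{|\cO_P|}{c_P}=\sum_i\frac{|\cO_{X_i}|}{c_{X_i}}.
\]
Conjecture \textup{(C4)} fails for $P_1=(WBBB)^3WBB$ and $P_2=WWBBB(WBB)^4$.
\end{corollary}

We record a game by its sequence of pile counts, as Griggs and Ho \cite{GH98}
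do, and read it backwards, as in \cite{EJ17,Pha22,HN23}. This turns a partition
into a walk on $\bZ$ whose earlier steps limit how often later positions may be
visited. A factor $BBW$ or $BWW$ of the necklace produces positions that the
walk can cross upwards only once. The main point is that the walk keeps
reproducing such positions after it has left the cycle. Cutting at them splits a
partition in $\cO_{P^k}$ into $k$ independent pieces, and duality becomes a
reflection of these pieces.

\medskip

Section~\ref{sec:levels} carries out the cutting and computes $D_{P^k}$ for
every $k$. We prove Theorem~\ref{thm:main} in Section~\ref{sec:dual} and
Corollary~\ref{cor:product} in Section~\ref{sec:product}.

\section{The setup}\label{sec:setup}

Fix a primitive necklace $P$ of length $p\geq3$ and an integer $k\geq1$, and set
$n=kp$. An integer sequence is \emph{slow} if each entry exceeds its predecessor
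by at most $2$. Downward steps are unrestricted, and the empty sequence is slow.

\subsection{Partitions as walks}
For $\tau\in\bZ$, put $\bar y_\tau=\tau+1-b_\tau$. This sequence takes the value
$j$ exactly $\mu_j$ times, and $2+\bar y_{j-1}-\bar y_j=\mu_j$.

Consider an integer sequence $y=(y_\tau)_{\tau\leq T}$, with $T\in\bZ$, such
that $y_\tau=\bar y_\tau$ for $\tau\ll0$. Define its \emph{capacities} by
\begin{equation}\label{eq:capacity}
m(n+\tau)=2+y_{\tau-1}-y_\tau\quad(\tau\leq T),\qquad m(j)=0\quad(j>n+T).
\end{equation}
We call $y$ a \emph{walk} if it takes each value $j$ at most $m(j)$ times. In
particular, the capacities of a walk are nonnegative, so walks are slow. We
identify a walk with its translate $(y_{\tau-p}+p)_{\tau\leq T+p}$.

\begin{lemma}\label{lem:walks}
There is a bijection between $\cO_{P^k}$ and the set of walks. A partition has
level at most $t$ if and only if its walk agrees with $\bar y$ at all times
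$\tau\leq T-t$.
\end{lemma}

\begin{proof}
For a nonempty partition $\lambda$, let $\ell_t$ be the number of parts of
$\beta^t\lambda$. Then $\beta^s\lambda$ has $\ell_s+1-\ell_{s+1}$ parts equal to
$1$. Each comes either from a part $s+1$ of $\lambda$, or from the part adjoined
to form $\beta^{t+1}\lambda$ for some $t$ with $t+\ell_t=s$. Hence the
multiplicity of $s+1$ in $\lambda$ is
\begin{equation}\label{eq:mult}
e_s=\ell_s+1-\ell_{s+1}-\#\{t\geq0: t+\ell_t=s\}.
\end{equation}
In particular, the sequence $(\ell_t)$ determines $\lambda$.

Let $\lambda\in\cO_{P^k}$. By \eqref{eq:brandt}, there is a $T$ such that
$\ell_t=n-1+b_{T-t}$ for large $t$. Since $P$ is primitive, $T$ is unique modulo
$p$. Set
\begin{equation}\label{eq:change}
y_{T-t}=n+T-t-\ell_t\qquad(t\geq0).
\end{equation}
Then $y_\tau=\bar y_\tau$ for $\tau\ll0$, and $y$ takes no value above $n+T$.
For $j=n+T-s$, the right-hand side of \eqref{eq:mult} is $m(j)$ minus the number
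of visits of $y$ to $j$. So $y$ is a walk, and it determines $\lambda$.

Conversely, given a walk, define $\ell_t$ by \eqref{eq:change} and $e_s\geq0$ by
\eqref{eq:mult}. We first check that $\ell_t\geq1$, that is, $y_\tau<n+\tau$. At
a first violation, slowness would force $y_{\tau-1}=n+\tau-2$ and
$y_\tau=n+\tau$. This is a visit to a position of capacity $0$, which is
impossible.

Now put $A_S=\#\{0\leq t<S: t+\ell_t\geq S\}$. Summing \eqref{eq:mult} gives
\[
\sum_{s<S}e_s=\ell_0-\ell_S+A_S.
\]
For large $S$, the eventual form of $\ell_t$ shows that
$A_S=n-1+b_{T-S}=\ell_S$. Thus $\sum_se_s=\ell_0$, and
\[
\ell_S=\sum_{s\geq S}e_s+A_S\qquad\text{for all }S\geq0.
\]
Let $\lambda$ have $e_s$ parts equal to $s+1$ for each $s\geq0$. By induction on
$S$, the last identity says that $\beta^S\lambda$ has $\ell_S$ parts. For large
$S$, the pile counts of $\beta^S\lambda$ are those of a member of the cycle of
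$P^k$, so $\beta^S\lambda$ is that member. Hence $\lambda\in\cO_{P^k}$.

Finally, the walk of $\beta^t\lambda$ is the truncation of $y$ at time $T-t$,
and the members of the cycle correspond to the truncations of $\bar y$.
\end{proof}

\subsection{Blocks and passages}\label{ssec:blocks}
The necklace $P$ is neither constant nor alternating, so it contains $BBW$ or
$BWW$ as a cyclic factor. After rotating $P$, we may fix $\eps\in\{0,1\}$ with
\begin{equation}\label{eq:normal}
\begin{aligned}
(b_{-1},b_0,b_1)&=(1,1,0)&&\text{if }\eps=1,\\
(b_{-2},b_{-1},b_0)&=(1,0,0)&&\text{if }\eps=0.
\end{aligned}
\end{equation}

A \emph{block} of length $L\geq1$ is a word $u=u_\eps\cdots u_{L-1+\eps}$ of
nonnegative integers satisfying the following condition. If $\eps=1$, its first
letter is $0$ and its last letter is at most $1$. If $\eps=0$, its first letter
is at most $1$ and its last letter is $0$.

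A \emph{passage} through $u$ is a slow sequence $a=(a_0,\dots,a_h)$ with
\[
a_0=0,\qquad a_h=L,\qquad 0<a_i<L\quad(0<i<h),
\]
such that each $j$ occurs at most $u_j$ times among
$a_\eps,\dots,a_{h-1+\eps}$. Start from the multiset with $u_j$ copies of each
$j$ and remove these $h$ entries. What remains is the \emph{leftover} of $a$,
and its elements lie strictly between $0$ and $L$. A \emph{return} for $a$ is a
slow sequence, possibly empty, whose entries form a submultiset of the leftover.
Let $R_{u,a}(x)$ be the generating polynomial of returns by number of entries.

The \emph{word} $w(a)$ of a passage has the $h$ letters $2+a_{i-1}-a_i$, for
$1\leq i\leq h$.

\begin{lemma}\label{lem:persist}
The word of a passage through a block is a block.
\end{lemma}

\begin{proof}
The first and last steps of a passage go up, so the first and last letters of
its word are at most $1$. If $\eps=1$, then $u_1=0$ forces $a_1=2$, and the
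first letter is $0$. If $\eps=0$, then $u_{L-1}=0$ forces $a_{h-1}=L-2$, and the
last letter is $0$.
\end{proof}

We also need unfinished passages. A \emph{stub} in $u$ is a slow sequence
$(a_0,\dots,a_h)$ with $h\geq0$, $a_0=0$ and $0<a_i<L$ for $i\geq1$, such that
each $j$ occurs at most $u_j$ times among $a_\eps,\dots,a_h$. Let $f_u(x)$ be
the sum of $x^h$ over all stubs in $u$. For a passage or stub $a$, we write
$h(a)$ for its number of steps.

By \eqref{eq:normal}, the word $\bar u=\mu_\eps\cdots\mu_{p-1+\eps}$ is a block,
and
\[
\bar a=(\bar y_{\eps-1},\dots,\bar y_{p+\eps-1})
\]
is a passage through $\bar u$. It has empty leftover, and $w(\bar a)=\bar u$.
The sequence $\bar y$ consists of translates of $\bar a$ placed end to end.

\section{The level distribution of \texorpdfstring{$\cO_{P^k}$}{an orbit}}
\label{sec:levels}

\begin{lemma}\label{lem:cut}
Walks are in bijection with the following data:
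\begin{enumerate}
\item[(i)] a sequence $(a^i)_{i\leq0}$, equal to $\bar a$ for $i\ll0$, in which
$a^i$ is a passage through $u^i=w(a^{i-k})$;
\item[(ii)] a stub in $u^1=w(a^{1-k})$;
\item[(iii)] a return for each $a^i$.
\end{enumerate}
The walk follows the passages end to end, then the stub, and then the returns
for $a^0,a^{-1},\dots$ in this order. Each return is translated by the same
amount as its passage.
\end{lemma}

All but finitely many returns are empty, since $\bar a$ has empty leftover in
$\bar u$. The $u^i$ are blocks by Lemma~\ref{lem:persist}.

\begin{proof}
Let $y$ be a walk. The only slow step from below an integer $z$ to above it goes
from $z-1$ to $z+1$. So $y$ cannot jump upwards over $z$ when a neighbor of $z$
has capacity $0$. If in addition $m(z)\leq1$, we call $z$ a \emph{gate}. After
visiting a gate, the walk never visits it again, and if it then falls below the
gate, it stays below.

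We construct times $T_i$ and positions $z_i=y_{T_i}$ such that
\begin{equation}\label{eq:z}
z_i=n+T_{i-k}+1-\eps,
\end{equation}
and such that $a^i=(y_\tau-z_{i-1})_{T_{i-1}\leq\tau\leq T_i}$ is a passage
through $u^i=w(a^{i-k})$. For $i\ll0$, take $T_i=ip+\eps-1$ and $z_i=ip$, so
that $a^i=\bar a$.

Suppose that the construction has reached the index $i$, and define $z_{i+1}$ by
\eqref{eq:z}. For $j\leq i+1$, the positions $z_{j-1}+\eps,\dots,z_j-1+\eps$ are
the numbers $n+\tau$ with $T_{j-k-1}<\tau\leq T_{j-k}$. By \eqref{eq:capacity},
\begin{equation}\label{eq:letters}
\bigl(m(z_{j-1}+\eps),\dots,m(z_j-1+\eps)\bigr)=u^j\qquad(j\leq i+1).
\end{equation}
These words are blocks, so $z_j$ is a gate for every $j\leq i$.

If $y$ stays below $z_{i+1}$, we stop. Otherwise, let $T_{i+1}$ be the first
time at which $y\geq z_{i+1}$. By the gate property, for every $j\leq i$ the
walk is above $z_j$ at all times in $(T_j,T_{i+1}]$. We claim that $z_{i+1}$ has
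a neighbor of capacity $0$. For $\eps=0$, this neighbor is $z_{i+1}-1$, by
\eqref{eq:letters}. For $\eps=1$, put $j=i+1-k\leq i$. The step at time $T_j+1$
goes up from $z_j$, and it has size $2$ because $m(z_j+1)=0$. Therefore
\[
m(z_{i+1}+1)=m(n+T_j+1)=0.
\]
In either case $y_{T_{i+1}}=z_{i+1}$. By \eqref{eq:letters}, the sequence
$a^{i+1}$ is then a passage through $u^{i+1}$.

The construction stops because $T_i\leq T$. It does not depend on where we start,
since on $\bar y$ it reproduces the values $T_i=ip+\eps-1$. Translating the walk
shifts the indices by one, so there is a unique translate whose last index is
$0$.

After time $T_0$, this translate stays below $z_1$, avoids every $z_j$ with
$j\leq0$, and never crosses one of them upwards. It therefore visits the open
intervals
\[
(z_0,z_1),\quad(z_{-1},z_0),\quad(z_{-2},z_{-1}),\quad\dots
\]
in this order, possibly skipping some. By \eqref{eq:letters}, the part in the
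first interval, preceded by $z_0$, is a translated stub. The other parts are
translated returns.

Conversely, concatenate given data as in the statement, with $a^i$ ending at time
$ip+\eps-1$ and position $ip$ for $i\ll0$. The result is slow, because every
step into a new return goes down. Let $a^i$ end at time $T_i$ and position
$z_i$. Then \eqref{eq:z} holds for $i\ll0$. It holds for all $i\leq0$ because
$z_i-z_{i-1}$ is the length of $u^i$, which is $T_{i-k}-T_{i-k-1}$. Defining
$z_1$ by \eqref{eq:z}, we obtain \eqref{eq:letters} for all $j\leq1$. The
definitions of passage, stub and return now show that no capacity is exceeded.
Thus we have a walk, and cutting it recovers the data.
\end{proof}

Condition (i) relates only indices that are congruent modulo $k$. Accordingly,
define a \emph{chain} of length $r\geq0$ to be a sequence
$\alpha=(\alpha^1,\dots,\alpha^r)$ in which $\alpha^i$ is a passage through
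$v^i$, where $v^1=\bar u$ and $v^{i+1}=w(\alpha^i)$. Set
\[
\wt(\alpha)=\prod_{i=1}^r x^{h(\alpha^i)}R_{v^i,\alpha^i}(x),\qquad
f(\alpha)=f_{v^{r+1}}(x).
\]
For a passage through $\bar u$ or a stub in $\bar u$, let $\eta(a)$ be the sum
of $x^{-e}$ over all $0\leq e<p$ such that $a$ begins with
$\bar a_0,\dots,\bar a_e$. Summing over chains of length $r$, put
\begin{align*}
C_r&=\sum_\alpha\wt(\alpha),&
F_r&=\sum_\alpha\wt(\alpha)f(\alpha)&&(r\geq0),\\
I_r&=\sum_\alpha\eta(\alpha^1)\wt(\alpha),&
J_r&=\sum_\alpha\eta(\alpha^1)\wt(\alpha)f(\alpha)&&(r\geq1).
\end{align*}
Finally, let $E=\sum_a\eta(a)x^{h(a)}$, summed over the stubs in $\bar u$.

All of these are polynomials with nonnegative integer coefficients, and none
depends on $k$. For a passage $a$, each $e$ occurring in $\eta(a)$ satisfies
$e<h(a)$, since $\bar a_e<p$. Hence $C_r$, $I_r$ and $J_r$ are divisible by
$x^r$.

\begin{theorem}\label{thm:levels}
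For every $k\geq1$, we have the identity of formal power series
\begin{equation}\label{eq:levels}
\frac{D_{P^k}(x)}{1-x}
=E+\sum_{r\geq1}\Bigl(J_rC_r^{k-1}
+I_rF_{r-1}\sum_{j=0}^{k-2}C_r^{\,j}C_{r-1}^{k-2-j}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:H}
H_P(x)=(1-x)\Bigl(E+\frac{I_1F_0}{1-C_1}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:walks}, the left-hand side of \eqref{eq:levels} is the sum of
$x^{T-\theta}$ over all walks with a marked time $\theta\leq T$ up to which the
walk agrees with $\bar y$. Cut such a walk as in Lemma~\ref{lem:cut}. If
$\theta\geq T_0$, then all passages equal $\bar a$ and all returns are empty.
These marked walks contribute $E$.

Otherwise $T_{i-1}\leq\theta<T_i$ for a unique $i\leq0$. The passages before
$a^i$ equal $\bar a$, and the possible values of $e=\theta-T_{i-1}$ are those
occurring in $\eta(a^i)$. Write $-i=(r-1)k+j$ with $r\geq1$ and $0\leq j<k$.
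Sorted by index modulo $k$, the passages $a^i,\dots,a^0$ form $k$ chains, which
may be chosen independently. The classes $0,-1,\dots,-j$ give chains of length
$r$, and the other classes give chains of length $r-1$. The mark lies in the
first passage of the class $-j$, and the stub depends only on the class $1-k$.

If $j=k-1$, these two classes coincide and the contribution is $J_rC_r^{k-1}$.
If $j<k-1$, the contribution is $I_rF_{r-1}C_r^{\,j}C_{r-1}^{k-2-j}$. This
proves \eqref{eq:levels}.

For $k\geq2$, every term with $r\geq2$ is divisible by $x^{k-2}$, and so is
$J_1C_1^{k-1}$. Since $C_0=1$, letting $k\to\infty$ gives \eqref{eq:H}.
\end{proof}

\begin{corollary}\label{cor:size}
For large $r$, the integer $C_r(1)$ has a constant value $c_P$, and
$F_r(1)=|\cO_P|$. For every $k\geq1$, we have $|\cO_{P^k}|=c_P^{k-1}|\cO_P|$.
\end{corollary}

\begin{proof}
The number of data in Lemma~\ref{lem:cut} with $a^i=\bar a$ for all $i\leq-rk$
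is $F_r(1)C_r(1)^{k-1}$. These sets of data increase with $r$ and exhaust the
finite set $\cO_{P^k}$. Hence, for each fixed $k$,
\[
|\cO_{P^k}|=F_r(1)\,C_r(1)^{k-1}\qquad\text{for all large }r.
\]
The cases $k=1$ and $k=2$ show that $F_r(1)$ and $C_r(1)$ are eventually
constant. The claim follows.
\end{proof}

\begin{example}
Let $P=WBB$ and $\eps=1$, so that $\bar u=021$. We suppress commas in sequences.
The passages through $\bar u$ are $\bar a=0223$ and $023$, the latter with
leftover $\{2\}$. The stubs are $0$, $02$ and $022$. Thus
\begin{align*}
C_1&=x^2+2x^3,& F_0&=1+x+x^2,\\
I_1&=2x+3x^2+2x^3,& E&=3+2x+x^2,
\end{align*}
and \eqref{eq:H} gives
\[
H_{WBB}(x)=\frac{(1-x)(3+4x+3x^2-x^3)}{1-x^2-2x^3}.
\]
For $k=1$, formula \eqref{eq:levels} gives $D_{WBB}(x)=3+x+2x^2+x^3$. Indeed,
the partitions of $5$ outside the cycle are $41$ at level $1$, then $5$ and
$2111$ at level $2$, and $11111$ at level $3$.
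\end{example}

\section{The dual necklace}\label{sec:dual}

Index the letters of $P^*$ by $b^*_j=1-b_{-1-j}$. If $P$ satisfies
\eqref{eq:normal} with parameter $\eps$, then $P^*$ satisfies it with parameter
$1-\eps$. Moreover $\mu^*_j=\mu_{-j}$, so the block $\bar u^*$ of $P^*$ is the
reversal of $\bar u$. Write $C_r^*$ for the chain polynomials of $P^*$.

\begin{lemma}\label{lem:mirror}
We have $C_r^*=C_r$ for all $r\geq0$.
\end{lemma}

\begin{proof}
Let $u$ be a block of length $L$ for the parameter $\eps$. Its reversal $u^*$,
given by $u^*_j=u_{L-j}$, is a block for the parameter $1-\eps$. Consider the
involution
\[
(a_0,\dots,a_h)\longmapsto(L-a_h,\dots,L-a_0)
\]
on integer sequences. It reverses the list of increments, so it preserves
slowness. It maps the passages through $u$ bijectively to the passages through
$u^*$, reversing their words and reflecting their leftovers by $j\mapsto L-j$.
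The same involution therefore matches the returns of corresponding passages.
Applying it to each passage of a chain gives a weight-preserving bijection
between the chains of $P$ and those of $P^*$.
\end{proof}

\begin{lemma}\label{lem:explicit}
We have $C_1=Q_P=Q_{P^*}$.
\end{lemma}

\begin{proof}
By periodicity, the product in \eqref{eq:Q} equals
\[
\prod_{j=1}^p\frac{(s_{j-1}+s_j+s_{j+1}-1)!}{(s_j+s_{j+1}-1)!\,s_j!}\,x^{s_j}.
\]
This is unchanged when $s_j$ is replaced by $s_{-j}$, so $Q_P=Q_{P^*}$. By
Lemma~\ref{lem:mirror}, we may now assume that $\eps=1$. Then $\mu_1=0$ and
$\mu_p=1$, so every $s$ in \eqref{eq:Q} has $s_1=0$ and $s_0=s_p=1$.

Write a passage through $\bar u$ and then one of its returns. The result is a
slow sequence that starts with $0$, contains $p$, and otherwise uses each
$j\in\{1,\dots,p\}$ at most $\mu_j$ times. Every such sequence arises exactly
once, since it can be split at its unique entry $p$. Let $s_j$ be the
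multiplicity of $j$ in the sequence. Its contribution to $C_1$ is
$x^{s_1+\dots+s_p}$. No two consecutive $s_j$ vanish, because a slow sequence
could not then climb from $0$ to $p$.

We count the sequences with given multiplicities by inserting the values
$2,\dots,p$ in increasing order. In a slow sequence that starts with $0$ and has
maximum $j\geq2$, every maximal run of $j$'s follows an entry $j-1$ or $j-2$.
Deleting these runs preserves slowness. Conversely, runs of $j$'s can be inserted
freely after the $s_{j-2}+s_{j-1}$ entries of these two kinds. So the copies of
$j$ can be inserted in $\binom{s_{j-2}+s_{j-1}+s_j-1}{s_j}$ ways. The factor for
$j=1$ in \eqref{eq:Q} is $1$, and we conclude that $C_1=Q_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sequence $\mu$ has no two consecutive zeros, and $\mu_1+\dots+\mu_p=p$.
Hence $Q_P$ has degree $p$. The rest of (a) follows from
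Lemma~\ref{lem:explicit} and from \eqref{eq:H} applied to $P$ and $P^*$. Part
(b) follows from Corollary~\ref{cor:size} and Lemma~\ref{lem:mirror}.
\end{proof}

We do not assert that \eqref{eq:H} is always in lowest terms. The positive root
of its denominator, however, never cancels.

\begin{corollary}\label{cor:pole}
The unique positive solution $\rho_P$ of $Q_P(x)=1$ is a simple pole of both
$H_P$ and $H_{P^*}$, and it is their only positive pole.
\end{corollary}

\begin{proof}
The polynomial $Q_P$ has nonnegative coefficients and no constant term, so
$\rho_P$ exists, is unique, and is a simple root. Some $\mu_j$ equals $2$.
Lowering it to $1$ in every period gives a second sequence $s$ in \eqref{eq:Q}
besides $\mu$. Thus $Q_P(1)>1$ and $\rho_P<1$. The polynomials $I_1$ and $F_0$
are nonzero with nonnegative coefficients, so $(1-x)I_1F_0$ is positive at
$\rho_P$. Now apply \eqref{eq:H} to $P$ and to $P^*$.
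\end{proof}

\section{Concatenations of closed words}\label{sec:product}

In this section $\eps=1$. A closed word $X=b_1\cdots b_p$ satisfies
\eqref{eq:normal}. Its block $\bar u_X$ and its polynomials $C_r^X$ and $F_r^X$
are defined whether or not $X$ is primitive. For closed words $X$ and $Y$, we
have $\bar u_{XY}=\bar u_X\bar u_Y$.

\begin{lemma}\label{lem:product}
For closed words $X,Y$ and $r\geq0$, we have
\[
C_r^{XY}=C_r^XC_r^Y,\qquad F_r^{XY}=F_r^XC_r^Y+C_{r+1}^XF_r^Y.
\]
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be blocks, with $u$ of length $L$. In the block $uu'$, the
letter at $L$ is at most $1$ and the letter at $L+1$ is $0$. So $L$ acts as a
gate, and a passage through $uu'$ is a passage $a$ through $u$ followed by a
translated passage $a'$ through $u'$. Its word is $w(a)w(a')$. Its leftover
contains neither $L$ nor $L+1$, so a return for it is a translated return for
$a'$ followed by a return for $a$. By induction on $r$, a chain for $XY$ is a
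pair of chains, one for $X$ and one for $Y$, and the weights multiply. This is
the first identity.

A stub in $uu'$ that avoids $L$ is a stub in $u$. Any other stub consists of a
passage $a$ through $u$, a translated stub in $u'$, and a return for $a$. Hence
\[
f_{uu'}=f_u+f_{u'}\sum_a x^{h(a)}R_{u,a}.
\]
Summing over pairs of chains gives the second identity, because $a$ extends the
chain for $X$ by one passage.
\end{proof}

We need three values of $c_P$. For a block $u$, let $\gamma(u)$ be the total
weight at $x=1$ of the chains of all lengths that start from $u$ in place of
$\bar u$. Grouping the chains of $P$ by their first passage different from
$\bar a$ gives
\begin{equation}\label{eq:c}
c_P=1+\sum_{a\neq\bar a}R_{\bar u,a}(1)\,\gamma(w(a)),
\end{equation}
where $a$ ranges over passages through $\bar u$.

A block that begins with $00$ or ends with $0$ admits no passage, so it has
$\gamma=1$. The block $01$ admits only $02$, with word $0$, so $\gamma(01)=2$.
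The block $011$ admits only $023$, with word $01$, so $\gamma(011)=3$. The block
$0111$ admits $024$, with word $00$ and two returns, and $0234$, with word $011$
and one return. So $\gamma(0111)=1+2+3=6$.

The following table lists all terms of \eqref{eq:c} for three closed words.
\[
\begin{array}{c|c|l|c|l|c}
P&\bar u&a&\text{leftover}&w(a)&R_{\bar u,a}(1)\cdot\gamma(w(a))\\ \hline
WBB&021&023&\{2\}&01&2\cdot2\\ \hline
WBBB&0211&024&\{2,3\}&00&5\cdot1\\
&&0224&\{3\}&020&2\cdot1\\
&&0234&\{2\}&011&2\cdot3\\
&&02324&\varnothing&0130&1\cdot1\\ \hline
WWBBB&01211&0235&\{3,4\}&010&5\cdot1\\
&&0245&\{3,3\}&001&3\cdot1\\
&&02335&\{4\}&0120&2\cdot1\\
&&02345&\{3\}&0111&2\cdot6\\
&&02435&\{3\}&0030&2\cdot1\\
&&023435&\varnothing&01130&1\cdot1\\
&&024335&\varnothing&00320&1\cdot1
\end{array}
\]
From the table and \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:values}
\begin{aligned}
c_{WBB}&=5,& Q_{WBB}&=x^2+2x^3,\\
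c_{WBBB}&=15,& Q_{WBBB}&=x^2+4x^3+6x^4,\\
c_{WWBBB}&=27,& Q_{WWBBB}&=2x^3+6x^4+9x^5.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Iterate Lemma~\ref{lem:product}. Taking $r=1$ gives the formula for $Q_P$, by
Lemma~\ref{lem:explicit}. Taking $x=1$ and $r$ large gives the other two
formulas, by Corollary~\ref{cor:size}.

The necklace $P_1$ is primitive because it has exactly one maximal run $BB$. The
necklace $P_2$ is primitive because it has exactly one factor $WW$. By
\eqref{eq:values},
\[
c_{P_1}=15^3\cdot5=16875=27\cdot5^4=c_{P_2}.
\]
At $x=3/5$, the three polynomials in \eqref{eq:values} take the values $0.792$,
$2.0016$ and $1.90944$. Therefore
\[
Q_{P_1}(3/5)>2^3\cdot\tfrac12>1,\qquad
Q_{P_2}(3/5)<2\cdot\bigl(\tfrac45\bigr)^4<1,
\]
so $\rho_{P_1}<3/5<\rho_{P_2}$. By Corollary~\ref{cor:pole}, each of $H_{P_1}$
and $H_{P_2}$ has a pole that the other lacks.
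\end{proof}

\begin{remark}
Cutting a necklace that contains $BBW$ before the $W$ of each such factor writes
it as a product of primitive closed words. Corollary~\ref{cor:product} shows that
rearranging these words changes neither $Q_P$ nor any of the sizes
$|\cO_{P^k}|$, as long as the necklace is primitive before and after.
\end{remark}

\begin{remark}
The necklaces $W$, $B$ and $BW$ contain neither $BBW$ nor $BWW$, and the
hypothesis $p\geq3$ cannot be dropped. For instance,
$H_W=(1-x)^2/(1-3x+x^2)$ by \cite{EJ17}, and this denominator has degree $2$.
\end{remark}

\end{document}
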